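# Plateau's Problem and its Weihrauch Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the computational content of the theorem that every Jordan curve in $\mathbb R^3$ is spanned by a minimal disc. The problem of finding such a disc, stable or unstable, is strongly Weihrauch equivalent to Weak Kőnig's Lemma. In particular, there is a computable Jordan curve which is spanned by no computable minimal disc. The curve lies on the boundary of a convex body and bounds a disc of finite area. This gives a negative answer, for general Jordan curves, to the question of the effective solvability of Plateau's problem, which goes back to Beeson. We also obtain a Jordan curve none of whose minimal discs persists under small perturbations of the boundary. For regular $C^1$ curves, on the other hand, a minimal disc can be computed whenever the set of relative minima is totally disconnected.

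## 1. Introduction

Plateau's problem asks for a minimal surface with a prescribed boundary. In its classical form the surface is a parametrised disc. Let $D\subseteq\mathbb C$ be the open unit disc, with coordinate $w=u+iv$, and identify $\partial D$ with $\mathbb R/\mathbb Z$ via $\theta\mapsto e^{2\pi i\theta}$. A harmonic map $X\colon D\to\mathbb R^3$ is called *conformal* if $|X_u|=|X_v|$ and $X_u\cdot X_v=0$, or equivalently, if
$$(X^1_w)^2+(X^2_w)^2+(X^3_w)^2=0 .$$
A *Jordan curve* is a continuous injection $\gamma\colon\mathbb R/\mathbb Z\to\mathbb R^3$. A *minimal disc spanning* $\gamma$ is a continuous map $X\colon\overline D\to\mathbb R^3$ which is harmonic and conformal in $D$ and maps $\partial D$ homeomorphically onto the image of $\gamma$. Branch points and self-intersections are allowed. The basic existence theorem is the following.

**Theorem 1.1** (Douglas [7], Radó [14])**.** *Every Jordan curve is spanned by a minimal disc. If the curve bounds some disc of finite Dirichlet integral, then the minimal disc can be chosen to have least area among all such discs.* ∎

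The statement for arbitrary Jordan curves is due to Douglas. The classical proofs pass to convergent subsequences, and so do not tell us how close a given approximation is to a solution. Numerical methods with error estimates are available near non-degenerate solutions [8].

The question whether Plateau's problem can be solved effectively was taken up by Beeson [1, 2] in his work on constructive mathematics. He related constructive solvability to continuous dependence on the data, and proved a negative result for the least-area form of the problem.

**Theorem 1.2** (Beeson [1])**.** *There is a smooth Jordan curve $\gamma_0$ such that on no neighbourhood of $\gamma_0$ can a surface of least area be chosen continuously in the boundary curve.* ∎

Two questions remain after Theorem 1.2, and to our knowledge neither has been answered.

The first is whether every computable Jordan curve is spanned by a computable minimal disc. Discontinuity alone does not exclude this. For instance, the zeroes provided by the intermediate value theorem cannot be chosen continuously, yet every computable instance has a computable zero.

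The second is whether an algorithm exists once we accept *any* minimal disc. When two relative minima exchange the role of the absolute minimum, the surface of least area jumps, but each of the two surfaces may still vary continuously. A negative answer therefore requires control of all minimal discs, including the unstable and the branched ones.

We answer both questions in the negative by computing the *Weihrauch degree* [4, 9] of Plateau's problem. It is that of Weak Kőnig's Lemma (Theorem 5.1), and hence the same as that of the Hahn–Banach theorem [9] and of Brouwer's fixed point theorem in dimension at least two [5]. It follows that there is a computable Jordan curve all of whose minimal discs compute a complete extension of Peano arithmetic (Corollary 5.2). This curve bounds a disc of finite area, but it is not rectifiable. Section 6 contains positive results for regular curves.

As in the construction by Pour-El and Richards [13] of a computable differential equation without computable solutions, we encode infinitely many binary decisions at sites of decreasing size. At each site we place a version of Knopp's curve [10] on the tip of a pyramid. The even polygonal approximations of this curve arise from one another by adding thin spikes, and so do the odd ones. We show that on a convex surface a minimal disc can make no use of spikes of width zero, whatever the remainder of its boundary looks like. If the spikes are thin enough, the even and the odd approximations thus force the disc into two different positions, although they converge to the same arc.

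## 2. Preliminaries

We use the standard notions of computable analysis [16]. Continuous functions on compact domains are named by rapidly converging sequences of uniform approximations. A closed set is *co-semi-decidable* if non-membership can be verified in finite time, and closed sets are always named by such negative information. A space is *computably compact* if emptiness of its closed subsets is semi-decidable. This property is preserved by finite products and by passing to co-semi-decidable subsets.

For multi-valued maps $F$ and $G$ we write $F\le_W G$ if there are computable maps $\Phi,\Psi$ on names such that $p\mapsto\Psi(p,g(\Phi(p)))$ realises $F$ whenever $g$ realises $G$. If $\Psi$ does not use its first argument, the reduction is *strong*, written $F\le_{sW}G$. We consider three problems:

- $\mathrm{Plateau}$ takes a Jordan curve $\gamma\in C(\mathbb R/\mathbb Z,\mathbb R^3)$ and returns any minimal disc $X\in C(\overline D,\mathbb R^3)$ spanning it.
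- $\mathrm{WKL}$ takes an infinite binary tree and returns any infinite path.
- $\mathrm{Sep}$ takes enumerations of two disjoint, possibly empty, sets $A_0,A_1\subseteq\mathbb N$ and returns any $s\colon\mathbb N\to\{0,1\}$ with $s(i)=e$ for all $i\in A_e$. It is the parallelisation of $\mathrm{LLPO}$.

**Fact 2.1** (see [4, 9])**.**

1. $\mathrm{Sep}\equiv_{sW}\mathrm{WKL}$, *and* $F\le_W\mathrm{WKL}$ *implies* $F\le_{sW}\mathrm{WKL}$.
2. *In a computably compact computable metric space, the problem of choosing a point from a nonempty closed set reduces to* $\mathrm{WKL}$. *Its restriction to singletons is computable.* ∎

All $L^2$-spaces are taken over $(0,1)$. For $f\in L^2$ with values in $\mathbb R^3$, let $H[f]\colon D\to\mathbb R^3$ be its Poisson integral. We need two compact function spaces.

Let $\mathcal M$ be the set of nondecreasing functions $\varphi\colon(0,1)\to[0,1]$, modulo null sets, with the $L^2$-metric. It is complete, and the nondecreasing step functions with breakpoints and values in $\frac1N\mathbb Z$ form a $\sqrt{2/N}$-net. Hence $\mathcal M$ is a computably compact computable metric space. Composition $(\beta,\varphi)\mapsto\beta\circ\varphi$ is computable as a map $C([0,1],\mathbb R^3)\times\mathcal M\to L^2$, as one sees by approximating $\beta$ by polygons.

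Let $\mathcal B$ be the closed ball of radius $5$ in the space of $\mathbb R^3$-valued $L^2$-functions, with the *weak* topology. An element is named by its coefficients in the real trigonometric orthonormal basis. The following is a special case of the computable Banach–Alaoglu theorem ([3]; see also [11, Section 4]).

**Lemma 2.2.** *The space $\mathcal B$ is computably compact. The inner product of $f\in\mathcal B$ with a function $g\in L^2$ given in norm is computable. In particular, $H[f](w)$ and $H[f]_w(w)$ are computable from $f\in\mathcal B$ and $w\in D$.*

*Proof.* The set $\mathcal B$ is a co-semi-decidable subset of $[-5,5]^{\mathbb N}$. Replacing $g$ by a trigonometric polynomial at distance $\varepsilon$ changes the inner product by at most $5\varepsilon$. The Poisson kernel and its derivatives are computable. ∎

## 3. Boundary Behaviour and the Upper Bound

We need two facts about conformal harmonic maps. Both rest on classical ideas. The first is the usual way of excluding boundary branch points on a convex surface (cf. [12]), and the second is a one-sided form of Douglas's observation [7] that the boundary values cannot jump. We give proofs, since our maps need not have finite Dirichlet integral or monotone boundary values.

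**Lemma 3.1.** *Let $X\colon D\to\mathbb R^3$ be harmonic and conformal, and suppose that it extends continuously to an open arc $I\subseteq\partial D$.*

1. *If $X$ is constant on $I$, then $X$ is constant.*
2. *Suppose that $\theta^*\in I$ and that $X(I)$ lies in a closed ray with endpoint $X(\theta^*)$. If $\ell$ is an affine function with $\ell\circ X\le\ell(X(\theta^*))$ on $D$, then $\ell\circ X$ is constant.*

*Proof.* We first show that under the ray hypothesis $X$ extends harmonically across $\theta^*$, with $\nabla X(\theta^*)=0$. Pass to the upper half-plane, with $\theta^*$ corresponding to $0$. After a rigid motion, the ray is the nonnegative first axis.

The components $X^2$ and $X^3$ vanish on a real interval around $0$, so they extend by reflection to a disc $U$ around $0$. Their $w$-derivatives are purely imaginary on the real axis. Hence the holomorphic function
$$Q=-(X^2_w)^2-(X^3_w)^2$$
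is nonnegative on $U\cap\mathbb R$. It thus vanishes identically or has even order at $0$, and after shrinking $U$ it has a holomorphic square root. By conformality, $X^1_w$ equals this root or its negative on the upper half of $U$. So $X^1$ extends as well.

Along the real axis $X^1$ has a minimum at $0$, while $X^2$ and $X^3$ vanish. Thus $X_u(0)=0$, and conformality gives $X_v(0)=0$.

Now (2) follows from Hopf's boundary point lemma. In the situation of (1), the argument applies at every point of $I$. The holomorphic extension of $X_w$ then vanishes on an arc, and so identically. ∎

**Lemma 3.2.** *Let $f$ be bounded and let $H[f]$ be conformal. Suppose that $f(\theta)\to p$ as $\theta$ tends to $\theta^*$ from one side. Suppose also that, almost everywhere on some interval adjacent to $\theta^*$ on the other side, $f$ takes values in a closed convex set $C$. Then $p\in C$. In particular, if $f$ has both one-sided limits at $\theta^*$, then they are equal.*

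*Proof.* Pass to the upper half-plane, with $\theta^*$ corresponding to $0$, and put $f_k(u)=f(u/k)$. A subsequence converges weak\* in $L^\infty(\mathbb R)$ to some $f_\infty$. Almost everywhere, $f_\infty$ equals $p$ on one half-line and lies in $C$ on the other.

The conformal maps $H[f_k](w)=H[f](w/k)$ converge to $H[f_\infty]$ pointwise and boundedly along the subsequence, hence locally uniformly with their derivatives. So $H[f_\infty]$ is conformal. By Lemma 3.1(1) it is constant. Thus $f_\infty=p$ almost everywhere, and $p\in C$.

For the last claim, let $C$ be an arbitrarily small ball around the other limit. ∎

The usual three-point condition defines the space
$$\mathcal N=\{\varphi\in\mathcal M \mid \tfrac j3\le\varphi\le\tfrac{j+1}3\text{ a.e. on }(\tfrac j3,\tfrac{j+1}3)\text{ for }j=0,1,2\},$$
which is again a computably compact computable metric space. We extend its elements to $\mathbb R$ by $\varphi(\theta+1)=\varphi(\theta)+1$. For a Jordan curve $\gamma$, put
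$$S(\gamma)=\{\varphi\in\mathcal N\mid H[\gamma\circ\varphi]\text{ is conformal}\}.$$

**Proposition 3.3.** *The set $S(\gamma)$ is nonempty and co-semi-decidable, uniformly in $\gamma$. For $\varphi\in S(\gamma)$, the map $H[\gamma\circ\varphi]$ extends to a minimal disc spanning $\gamma$, which is computable from $\gamma$ and $\varphi$. Consequently,* $\mathrm{Plateau}\le_{sW}\mathrm{WKL}$.

*Proof.* Composing the disc from Theorem 1.1 with a conformal or anticonformal automorphism of $D$ shows that $S(\gamma)\neq\emptyset$. Failure of conformality can be verified at a rational point of $D$.

Let $\varphi\in S(\gamma)$. A jump of $\varphi$ has size at most $2/3$, so it would produce a jump of $\gamma\circ\varphi$. By Lemma 3.2, $\varphi$ is therefore continuous. By Lemma 3.1(1) it is strictly increasing. So $H[\gamma\circ\varphi]$ extends to a minimal disc spanning $\gamma$.

The value $\varphi(\theta)$ is the supremum of the averages of $\varphi$ over the intervals $(\theta-2^{-k},\theta)$, and the infimum of its averages over $(\theta,\theta+2^{-k})$. It is hence computable from the $L^2$-name. By monotonicity, searching for a grid on which all increments of $\varphi$ are small yields uniform approximations. The Poisson integral is computable as a map $C(\partial D)\to C(\overline D)$, by trigonometric approximation and the maximum principle. The last claim now follows from Fact 2.1. ∎

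## 4. Arcs on a Pyramid

In this section we construct the piece of curve that encodes a single decision.

A *frame* is a system of affine coordinates $(\xi,\eta,\zeta)$ on $\mathbb R^3$ with rational coefficients. It need not be orthogonal: frames serve only to describe sets, and conformality always refers to the Euclidean metric. All constructions in this section are computable uniformly in the frame. Let $B$ be the closed Euclidean ball of radius $5$ around the origin of $\mathbb R^3$.

Given a frame, consider the infinite pyramid
$$K=\{\zeta\le4-3|\xi|-|\eta|\}.$$
For a point $p=(\xi,\eta)$ of the plane, let $\hat p=(\xi,\eta,4-3|\xi|-|\eta|)$ be its lift to $\partial K$. We lift sets and paths in the same way. Let $\Delta$ be the closed triangle with vertices
$$a=(-1,-1),\qquad b=(1,-1),\qquad c=(0,1).$$
On $\hat\Delta$ we have $\zeta\ge3-3|\xi|\geq 0$, and $\zeta=0$ only at $\hat a$ and $\hat b$. For $e\in\{0,1\}$ define the box
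$$J_e=\{|\xi|\le\tfrac1{50},\ \ |\zeta-\tfrac{11}4|\le\tfrac18,\ \ -\tfrac18\le(-1)^e\eta\le2\}.$$
Both boxes are disjoint from $\hat\Delta$ and from $\{\zeta\le0\}$. The segment
$$L=\{\xi=0,\ \ \zeta=\tfrac{11}4,\ \ |\eta|\le\tfrac54\}$$
has its half $L\cap\{\eta\le0\}$ in $J_1$, and its half $L_+=L\cap\{\eta\ge0\}$ in the interior of $J_0$. Fix a rational piecewise linear function $\chi\colon\mathbb R^3\to[0,1]$ which equals $1$ on $L_+$ and $0$ outside $J_0$. For $X\in C(\overline D,\mathbb R^3)$ put
$$\mu(X)=\max_{\overline D}\,\chi\circ X .$$
This number is computable from $X$.

A *crossing* is a continuous path $\beta\colon[0,1]\to\hat\Delta$ from $\hat a$ to $\hat b$. A Jordan curve *completes* an injective crossing $\beta$ if its image lies in $K\cap B$, contains the image of $\beta$, and otherwise lies in $\{\zeta\le0\}$. To treat all completions at once, we replace the completing arc by an arbitrary bounded function.

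**Definition 4.1.** Let $\beta$ be a crossing and $e\in\{0,1\}$. An *$e$-witness* for $\beta$ is a pair $(\varphi,f)\in\mathcal M\times\mathcal B$ such that

- (W1) $f=\beta\circ\varphi$ almost everywhere on $\{\varphi<1\}$;
- (W2) $\zeta\circ f\le\zeta\circ\beta\circ\varphi$ almost everywhere;
- (W3) $H[f]$ is conformal, maps $D$ into $K\cap B$, and satisfies $H[f](0)\in J_e$.

We call $\beta$ *$e$-safe* if it has no $e$-witness.

Given (W1), condition (W2) just says that $\zeta\circ f\le0$ almost everywhere on $\{\varphi=1\}$. By (W3) and Fatou's theorem, $f$ takes values in $K\cap B$ almost everywhere.

**Lemma 4.2.** *Let $\gamma$ complete an injective $e$-safe crossing $\beta$. Then $\mu(X)=e$ for every minimal disc $X$ spanning $\gamma$.*

*Proof.* By the maximum principle, $X(\overline D)\subseteq K\cap B$.

We claim that $X$ misses $J_e$. Suppose that $X(w)\in J_e$. Then $w\in D$, as $\gamma$ misses $J_e$. After composing with a conformal or anticonformal automorphism of $D$, we may assume that $w=0$ and that $f=X|_{\partial D}$ traverses $\beta$, from $\hat a$ to $\hat b$, on an interval $[0,\theta_0]$. Put $\varphi=\beta^{-1}\circ f$ on $(0,\theta_0)$ and $\varphi=1$ on $[\theta_0,1)$. Then $(\varphi,f)$ is an $e$-witness, a contradiction.

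Next we claim that $X$ meets $L$. Consider the projection $\pi=(\xi,\zeta-\frac{11}4)\colon\mathbb R^3\to\mathbb R^2$. The path $\pi\circ\beta$ runs from $(-1,-\frac{11}4)$ to $(1,-\frac{11}4)$ and avoids the half-line $\{0\}\times(-\infty,0]$. The remainder of $\pi\circ\gamma$ stays in the open lower half-plane. So $\pi\circ\gamma$ has winding number $\pm1$ around the origin, and $\pi\circ X$ has a zero. Since $K\cap\pi^{-1}(0)=L$, the claim follows.

If $e=0$, the first claim gives $\mu(X)=0$. If $e=1$, the two claims show that $X$ meets $L_+$, so $\mu(X)=1$. ∎

**Lemma 4.3.** *It is semi-decidable whether a given crossing is $e$-safe.*

*Proof.* Conditions (W1) and (W2) hold if and only if, for every rational interval $E\subseteq(0,1)$,
$$\int_E(1-\varphi)(f-\beta\circ\varphi)=0\qquad\text{and}\qquad\int_E(\zeta\circ f-\zeta\circ\beta\circ\varphi)\le0 .$$
By Lemma 2.2 these integrals are computable from $\beta$, $\varphi$ and $f$. Failure of (W3) can be verified at a rational point of $D$. Hence the $e$-witnesses form a co-semi-decidable subset of the computably compact space $\mathcal M\times\mathcal B$, uniformly in $\beta$. Its emptiness is therefore semi-decidable. ∎

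We now recall Knopp's construction [10]. Let $t_0,t_1,\ldots\in[0,\frac1{64}]$. For each binary word $\sigma$ we define a triangle $\Delta_\sigma$ with ordered vertices $(a_\sigma,b_\sigma,c_\sigma)$, starting with $(a,b,c)$ for the empty word. If $|\sigma|=n$, put
$$m_\sigma^\pm=\tfrac12(a_\sigma+b_\sigma)\pm t_n(b_\sigma-a_\sigma),$$
and give $\Delta_{\sigma0}$ the vertices $(a_\sigma,c_\sigma,m^-_\sigma)$ and $\Delta_{\sigma1}$ the vertices $(c_\sigma,b_\sigma,m^+_\sigma)$.

Let $I_\sigma\subseteq[0,1]$ be the closed dyadic interval coded by $\sigma$. Let $P_n\colon[0,1]\to\Delta$ be the polygonal path which maps each $I_\sigma$ with $|\sigma|=n$ affinely onto the segment from $a_\sigma$ to $b_\sigma$. On such an interval the next two paths run as follows:
$$P_{n+1}\colon\ a_\sigma\to c_\sigma\to b_\sigma,\qquad\quad P_{n+2}\colon\ a_\sigma\to m^-_\sigma\to c_\sigma\to m_\sigma^+\to b_\sigma. \tag{1}$$
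In particular, $P_0$ and $P_1$ do not depend on the parameters, and $P_{n+2}$ depends only on $t_0,\dots,t_n$.

**Lemma 4.4.**

1. *The paths $P_n$ converge to a path $P_\infty$, and $\|P_m-P_n\|_\infty\le4(3/4)^n$ for $n\le m\le\infty$.*
2. *Let $t_0,\dots,t_{n-1}>0$. Then two distinct triangles of level $n$ are disjoint, unless their words $\sigma,\sigma'$ are lexicographically consecutive, in which case they share only the point $b_\sigma=a_{\sigma'}$. In particular, $P_n$ is injective.*
3. *If all $t_n$ are positive, then $P_\infty$ is injective.*

*Proof.* The construction commutes with affine maps. For the triangle $((-1,0),(1,0),(0,1))$, the affine maps onto its two children have linear parts
$$\begin{pmatrix}\frac12&\frac12-2t_n\\[2pt] \frac12&-\frac12\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\frac12&2t_n-\frac12\\[2pt] -\frac12&-\frac12\end{pmatrix}.$$
Their singular values differ from $1/\sqrt2$ by at most $2t_n$, so they lie in $[\frac23,\frac34]$. This triangle has diameter $2$, and $\Delta$ is its image under an affine map with Lipschitz constant $2$. Hence $\operatorname{diam}\Delta_\sigma\le4(3/4)^{|\sigma|}$. Since $P_m(I_\sigma)\subseteq\Delta_\sigma$ for $m\ge|\sigma|$, we obtain (1).

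If $t_{|\sigma|}>0$, then $\Delta_{\sigma0}\cap\Delta_{\sigma1}=\{c_\sigma\}$, $a_\sigma\notin\Delta_{\sigma1}$ and $b_\sigma\notin\Delta_{\sigma0}$. So (2) follows by induction. Two distinct points of $[0,1]$ lie in disjoint dyadic intervals of a common level, so (2) implies (3). ∎

**Lemma 4.5.** *The crossing $\hat P_0$ is $0$-safe, and $\hat P_1$ is $1$-safe.*

*Proof.* Let $\ell_e=\zeta+(-1)^e\eta/2$. On $K\cap\{\zeta\le0\}$ we have $|\eta|\le4-\zeta$, so $\ell_e\le2$. On $\hat P_0$ we have $\eta=-1$, so $\ell_0=\frac52-3|\xi|$. On $\hat P_1$ we have $|\xi|=(1-\eta)/2$, so $\ell_1=\frac52+\eta-|\eta|$.

An $e$-witness $(\varphi,f)$ for $\hat P_e$ would thus satisfy $\ell_e\circ f\le\frac52$ almost everywhere, and hence $\ell_e(H[f](0))\le\frac52$. But $\ell_e\ge\frac{41}{16}>\frac52$ on $J_e$. ∎

The next lemma is the main step. It says that spikes of width zero do not affect safety.

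**Lemma 4.6.** *Let $t_0,\dots,t_{n-1}>0$ and $t_n=0$. If $\hat P_n$ is $e$-safe, then so is $\hat P_{n+2}$.*

*Proof.* Write $\beta=\hat P_n$ and $\alpha=\hat P_{n+2}$. For $|\sigma|=n$, let $m_\sigma$ be the midpoint of $[a_\sigma,b_\sigma]$, and let $W_\sigma$ be the lift of the segment $[m_\sigma,c_\sigma]$. We call the polygonal arc $W_\sigma$ a *spike*, with *root* $\hat m_\sigma$.

By Lemma 4.4(2), the spikes are pairwise disjoint, and each meets the arc $\beta$ only in its root. By (1), the path $\alpha$ follows $\beta$, except that on the middle half of each $I_\sigma$ it runs up and down $W_\sigma$. Consequently:

- (a) $\alpha(s)=\hat a$ only for $s=0$, and $\alpha(s)=\hat b$ only for $s=1$.
- (b) If $s<s'$ and $\alpha(s)=\alpha(s')$, then $\alpha([s,s'])$ lies in a single spike.

Suppose that $(\varphi,f)$ is an $e$-witness for $\alpha$, and put $X=H[f]$. We will construct an $e$-witness for $\beta$.

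*Step 1: continuity.* Up to a null set, $\{\varphi<1\}$ is an interval $(0,\theta_0)$. It is nonempty, since otherwise (W2) would give $\zeta(X(0))\le0$. On this interval $f$ agrees almost everywhere with $\alpha\circ\varphi$, which has one-sided limits at every point. By Lemma 3.2 we may therefore assume that $f$ is continuous on $(0,\theta_0)$. Its limits at the two ends are
$$p=\alpha(\varphi(0+))\qquad\text{and}\qquad q=\alpha(\varphi(\theta_0-)).$$

If $\theta_0=1$, then Lemma 3.2 gives $p=q$, so $f$ is continuous on the whole circle. In this case put $G=\partial D$.

If $\theta_0<1$, then Lemma 3.2 with $C=\{\zeta\le0\}$ gives $\zeta(p),\zeta(q)\le0$, and so $p,q\in\{\hat a,\hat b\}$. In this case put $G=(0,\theta_0)$.

In both cases $X$ extends continuously to $G$, with boundary values $f$. Moreover, $f$ is not constant on $G$. Otherwise $X$ would be constant by Lemma 3.1(1), and $X(0)$ would lie in $\hat\Delta\cap J_e=\emptyset$.

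*Step 2: if $f(G)$ contains a point of a spike other than its root, then $X(D)$ lies in a supporting plane of $K$.* Let $W_\sigma$ be such a spike. Define a continuous function $\tau$ on the image of $\alpha$ by giving it the value $s$ at the lift of $(1-s)m_\sigma+sc_\sigma$, and the value $0$ outside $W_\sigma$.

The function $\tau\circ f$ is continuous on $G$ and tends to $0$ at the endpoints of $G$, if there are any. So it attains a positive maximum at some $\theta^*\in G$. Near $\theta^*$, the values of $f$ lie on $W_\sigma$, close to $f(\theta^*)$ and between $f(\theta^*)$ and the root. Since $W_\sigma$ is polygonal, they lie in a ray with endpoint $f(\theta^*)$. Now $f(\theta^*)\in\partial K$ and $X(D)\subseteq K$. The claim follows by applying Lemma 3.1(2) to a supporting plane of $K$ at $f(\theta^*)$.

*Step 3: we have $\theta_0<1$.* Suppose that $\theta_0=1$. Since $p=q$ and $f$ is not constant, (b) shows that all values of $f$ lie in a single spike. By Step 2, $X(D)$ lies in a supporting plane of $K$. It also lies in the plane which contains the spike and is parallel to the $\zeta$-axis. The latter plane does not support $K$, because $K$ projects onto the whole $(\xi,\eta)$-plane. So $X(D)$ lies in a line. A conformal map into a line is constant, a contradiction.

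*Step 4: removal of the spikes.* We now know that $p,q\in\{\hat a,\hat b\}$. Since $\varphi(0+)<1$, (a) gives $p=\hat a$. If also $q=\hat a$, then (a) would give $\varphi=0$ on $G$, and $f$ would be constant on $G$. So $q=\hat b$.

Thus $\hat a$ and $\hat b$ both lie in the closure of $X(D)$. Their midpoint $(0,-1,0)$ is an interior point of $K$, so $X(D)$ lies in no supporting plane of $K$. By Step 2, $f(G)$ is contained in the image of $\beta$.

Let $r\colon[0,1]\to[0,1]$ be the nondecreasing map which collapses the middle half of each $I_\sigma$ with $|\sigma|=n$ to its midpoint, and maps the two outer quarters affinely onto the two halves of $I_\sigma$. Then $r(1)=1$, and $\alpha(s)=\beta(r(s))$ whenever $\alpha(s)$ lies in the image of $\beta$.

It follows that $f=\beta\circ r\circ\varphi$ almost everywhere on $(0,\theta_0)$. Almost everywhere on $(\theta_0,1)$ we have $r\circ\varphi=1$ and $\zeta\circ f\le0$. So $(r\circ\varphi,f)$ is an $e$-witness for $\beta$, contrary to the hypothesis. ∎

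**Proposition 4.7.** *From a frame one can compute rational numbers $t_n\in(0,\frac1{64}]$ such that $\hat P_{2k+e}$ is $e$-safe for all $k\in\mathbb N$ and $e\in\{0,1\}$.*

*Proof.* Lemma 4.5 covers $\hat P_0$ and $\hat P_1$. Suppose that $t_0,\dots,t_{n-1}$ have been chosen so that $\hat P_0,\dots,\hat P_{n+1}$ are as required, and let $e$ be the parity of $n$.

The path $\hat P_{n+2}$ depends computably on $t_n$. By Lemma 4.3, the set of $t_n\in[0,\frac1{64}]$ for which it is $e$-safe is semi-decidable, and in particular relatively open. By Lemma 4.6 this set contains $0$. Running the test on all the numbers $2^{-j}$ with $j\ge6$ in parallel, we therefore find a suitable positive $t_n$. ∎

## 5. The Weihrauch Degree of Plateau's Problem

We can now state and prove the main theorem.

**Theorem 5.1.** $\mathrm{Plateau}\equiv_{sW}\mathrm{WKL}$. *This remains true if* $\mathrm{Plateau}$ *is restricted to curves which lie on the boundary of a certain fixed convex body and bound a disc of finite Dirichlet integral.*

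*Proof.* By Proposition 3.3 and Fact 2.1 it suffices to reduce $\mathrm{Sep}$ strongly to the restricted problem.

*The convex surface.* Let $g\colon[0,2]\to\mathbb R$ be the function with $g(0)=0$ and $g(2^{-j})=-4^{-j}$ for $j\ge-1$ which is affine between consecutive points $2^{-j}$. Put $h(x,y)=g(x)-|y|$. The function $h$ is computable, concave and Lipschitz. Its graph over $[0,2]\times[-1,1]$ is therefore part of the boundary of a convex body.

For $i\in\mathbb N$ put $r=2^{-i}$, and define the $i$-th frame by
$$x=r+\frac r4\,\xi,\qquad y=\frac{r^2}{16}\,\eta,\qquad z=-r^2-\frac{9r^2}{16}\,\xi+\frac{r^2}{16}(\zeta-4).$$
The slope of $g$ is $-3r/2$ on $[r/2,r]$ and $-3r$ on $[r,2r]$. By concavity,
$$g(x)\le-r^2-\tfrac{9r}4(x-r)-\tfrac{3r}4|x-r|,$$
with equality on $[r/2,2r]$. In the $i$-th frame this says that the graph of $h$ lies in the pyramid $K$, and coincides with $\partial K$ over the triangle $\Delta$. In the $(x,y)$-plane this triangle has the vertices
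$$a_i=\big(\tfrac{3r}4,-\tfrac{r^2}{16}\big),\qquad b_i=\big(\tfrac{5r}4,-\tfrac{r^2}{16}\big),\qquad c_i=\big(r,\tfrac{r^2}{16}\big).$$

*Assembling a curve.* Suppose that for each $i$ we are given an injective crossing $\beta_i$ in the $i$-th frame. Form the closed plane curve consisting of

- the projections of the arcs $\beta_i$ to the $(x,y)$-plane,
- the segments $[b_{i+1},a_i]$, and
- the polygon $b_0\to(\frac54,-1)\to(0,-1)\to(0,0)$.

The pieces of the first two kinds lie over consecutive $x$-intervals, meet only in their common endpoints, and shrink to $(0,0)$. They meet the polygon only in $b_0$. So this is a Jordan curve. Let $\gamma$ be its lift to the graph of $h$.

We parametrise $\beta_i$ on $[3\cdot2^{-i-3},2^{-i-1}]$, the lift of $[b_{i+1},a_i]$ on $[2^{-i-2},3\cdot2^{-i-3}]$, and the lifted polygon on $[\frac12,1]$. Since the pieces shrink at a known rate, $\gamma$ is computable from the sequence $(\beta_i)_i$.

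If $\psi$ is a Riemann map onto the interior of the plane curve, then $\psi$ extends to a homeomorphism of the closures and has finite Dirichlet integral. Hence $(\psi,h\circ\psi)$ is a disc of finite Dirichlet integral bounded by $\gamma$.

We claim that $\gamma$ completes $\beta_i$ in the $i$-th frame, for every $i$. On $\gamma$ we have $|x|\le\frac54$, $|y|\le1$ and $|z|\le\frac{11}4$, so $\gamma$ lies in $B$. We have seen that it lies in $K$. It thus suffices to check that $3|\xi|+|\eta|\ge4$ on the plane curve outside the projection of $\beta_i$. This is clear if $x\notin(\frac{2r}3,\frac{4r}3)$. Only three other pieces meet that range of $x$:

- The segment ending in $a_i$ runs from $(\xi,\eta)=(-\frac32,-\frac14)$ to $(-1,-1)$.
- The segment starting in $b_i$ runs from $(1,-1)$ to $(2,-4)$, or to $(1,-16)$ if $i=0$.
- The segment on the line $y=-1$ has $|\eta|\ge16$.

The inequality holds on each of them, which proves the claim.

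*The reduction.* For $n\le\infty$ let $\hat P^{\,i}_n$ be the crossings obtained from Proposition 4.7 in the $i$-th frame. They are injective by Lemma 4.4. Given enumerations of disjoint sets $A_0$ and $A_1$, put
$$\beta_i=\begin{cases}\hat P^{\,i}_{2k+e}&\text{if $i$ first appears in $A_e$ at step $k$,}\\[2pt] \hat P^{\,i}_\infty&\text{if }i\notin A_0\cup A_1.\end{cases}$$
The sequence $(\beta_i)_i$ is computable from the enumerations. Indeed, if $i$ appears before step $k$, then we know $\beta_i$ exactly. Otherwise $\beta_i=\hat P^{\,i}_m$ for some $m$ with $2k\le m\le\infty$, and by Lemma 4.4(1) the path $\hat P^{\,i}_{2k}$ approximates $\beta_i$ with an error which tends to zero effectively in $k$.

We can therefore compute the corresponding curve $\gamma$. Let $X$ be any minimal disc spanning $\gamma$, and let $\mu_i$ be the functional $\mu$ of the $i$-th frame. Compute a rational number within $\frac14$ of $\mu_i(X)$. Put $s(i)=1$ if this number exceeds $\frac12$, and $s(i)=0$ otherwise.

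If $i\in A_e$, then $\beta_i$ is $e$-safe, so $\mu_i(X)=e$ by Lemma 4.2, and hence $s(i)=e$. Thus $s$ solves the given instance of $\mathrm{Sep}$. It was computed from the name of $X$ alone, so the reduction is strong. ∎

Note that $\mu_i(X)$ depends only on the compact set $X(\overline D)$, and can be computed from approximations of this set in the Hausdorff metric. The following non-uniform consequence is therefore independent of the parametrisation of the surface.

**Corollary 5.2.** *There is a computable Jordan curve $\gamma$ on the boundary of a convex body, bounding a disc of finite area, with the following property. If $X$ is a minimal disc spanning $\gamma$, then every name of $X$, and every name of the set $X(\overline D)$ in the Hausdorff metric, computes a complete consistent extension of Peano arithmetic. In particular, $\gamma$ is spanned by no computable minimal disc, of least area or otherwise.*

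*Proof.* Let $A_e$ be the set of all $i$ such that the $i$-th Turing machine outputs $1-e$ on input $i$, and apply the reduction above. Every separating function is $\{0,1\}$-valued and diagonally non-computable. It is well known that such a function computes a complete consistent extension of Peano arithmetic. ∎

This is optimal. By Proposition 3.3, every such extension computes a minimal disc for every computable Jordan curve.

The construction also has a consequence which does not mention computability. It shows that for general Jordan curves, continuous dependence fails even if we are free to choose among all minimal discs.

**Corollary 5.3.** *There are a Jordan curve $\gamma$, simple closed polygons $\gamma_n$ converging uniformly to $\gamma$, and a number $\varepsilon>0$ with the following property. If $X$ and $Y$ are minimal discs spanning $\gamma_m$ and $\gamma_n$, where $m$ is even and $n$ is odd, then their images have Hausdorff distance at least $\varepsilon$.*

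*In particular, for every minimal disc spanning $\gamma$ there are polygons arbitrarily close to $\gamma$ which span no minimal disc at distance less than $\varepsilon/2$ from it.*

*Proof.* Apply Proposition 4.7 to the standard coordinates of $\mathbb R^3$. Close up $\hat P_n$ and $\hat P_\infty$ by the straight segment from $\hat b$ to $\hat a$, obtaining $\gamma_n$ and $\gamma$. Then $\gamma_n$ completes $\hat P_n$, so Lemma 4.2 gives $\mu(X)=0$ and $\mu(Y)=1$. Let $1/\varepsilon$ be a Lipschitz constant for $\chi$. The last claim follows from the triangle inequality. ∎

## 6. Further Results and Open Problems

Theorem 5.1 holds in $\mathbb R^d$ for every $d\ge3$. The arguments of Section 3 and Douglas's theorem are valid in all dimensions, and a minimal disc whose boundary lies in $\mathbb R^3\subseteq\mathbb R^d$ is contained in $\mathbb R^3$. For $d=2$ the set $S(\gamma)$ is a singleton, by the uniqueness of the normalised Riemann map, and the problem is computable by Fact 2.1. So three is the least dimension in which Plateau's problem is not effectively solvable.

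The curve of Corollary 5.2 is not rectifiable. By the bound on the singular values in Lemma 4.4, the polygon $P_n$ inscribed in $P_\infty$ has length at least $2(4/3)^n$. We now show that regular curves are, under a mild condition, better behaved.

Let $\gamma$ be a regular $C^1$ Jordan curve, given together with its derivative. For $\varphi\in\mathcal N$ let $E(\varphi)\in[0,\infty]$ be the Dirichlet integral of $H[\gamma\circ\varphi]$. We call $\varphi$ a *relative minimum* if $E(\varphi)<\infty$ and $\varphi$ minimises $E$ on some neighbourhood in $\mathcal N$.

**Lemma 6.1.** *The following hold, uniformly in $\gamma$ and $\gamma'$.*

1. *$E$ can be computed from below.*
2. *For a finite union $U$ of rational open balls in $\mathcal N$, the number $\inf_UE$ can be computed from above.*
3. *Every relative minimum belongs to $S(\gamma)$.*

*Proof.* Put $f=\gamma\circ\varphi$, and let $f_k$ be its Fourier coefficients. Up to fixed constant factors, $E(\varphi)$ equals both
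$$\sum_{k\in\mathbb Z}|k|\,|f_k|^2\qquad\text{and}\qquad\int_0^1\!\!\int_{-1/2}^{1/2}\frac{|f(\theta+s)-f(\theta)|^2}{\sin^2\pi s}\,ds\,d\theta,$$
the latter being Douglas's integral [7]. The series gives (1).

If $\varphi$ is continuous and piecewise linear with rational nodes, then the integrand has a known bound and is computable for $s\ne0$. So $E(\varphi)$ is computable. For (2) it thus suffices to approximate every $\varphi$ with $E(\varphi)<\infty$ by such functions, with convergence of $E$.

Finiteness of the integral excludes jumps of $\varphi$. As $\gamma$ is bi-Lipschitz, it also gives $\varphi-\mathrm{id}\in H^{1/2}(\mathbb R/\mathbb Z)$. Replace $\varphi$ by $(1-\delta)\varphi+\delta\,\mathrm{id}$ and mollify, obtaining a smooth function of slope at least $\delta$. If the mollification is fine enough, a perturbation of Lipschitz norm less than $\delta$ turns it into a rational piecewise linear function fixing the points $j/3$.

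In this way we get $\varphi_n\in\mathcal N$ with $\varphi_n-\varphi\to0$ uniformly and in $H^{1/2}$. The integrands for $\gamma\circ\varphi_n$ converge pointwise. They are bounded by $\|\gamma'\|_\infty^2$ times the corresponding integrands for $\varphi_n$, which converge in $L^1$. Hence $E(\varphi_n)\to E(\varphi)$.

For (3), let $X=H[\gamma\circ\varphi]$, and let $(T_s)_s$ be a smooth family of diffeomorphisms of $\overline D$ with $T_0=\mathrm{id}$. Composing with Möbius transformations, which preserve the Dirichlet integral, we may assume that $T_s$ fixes the points $j/3$. The boundary values of $X\circ T_s$ are then of the form $\gamma\circ\varphi_s$, with $\varphi_s\to\varphi$ in $\mathcal N$. For small $s$, the Dirichlet integral of $X\circ T_s$ is at least $E(\varphi_s)\ge E(\varphi)$. So $X$ is stationary under all such variations, and it is classical that this implies conformality [6]. ∎

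**Theorem 6.2.**

1. *There is an algorithm which, given a regular $C^1$ Jordan curve and its derivative, computes a spanning minimal disc, provided that the set of relative minima is totally disconnected. This is the case, in particular, if $S(\gamma)$ is countable.*
2. *Every regular real-analytic Jordan curve which is computable together with its derivative is spanned by a computable disc of least area.*

*Proof.* (1) For a finite union $U$ of rational open balls in $\mathcal N$, let $U^*$ be the union of the corresponding closed balls. Call $U$ a *trap* if
$$\inf_UE<\min_{U^*\setminus U}E,$$
where $\min\emptyset=\infty$. By Lemma 6.1 and computable compactness, being a trap is semi-decidable. The whole space $\mathcal N$ is a trap.

Let $U$ be a trap. As $E$ is lower semicontinuous, its minimisers on $U^*$ form a nonempty compact set $Z\subseteq U$ of relative minima. By hypothesis $Z$ is totally disconnected, so it has nonempty relatively clopen subsets $Z'$ of arbitrarily small diameter. Cover $Z'$ by finitely many small rational balls whose closed counterparts lie in $U$ and miss $Z\setminus Z'$. Their union $V$ is a trap, since $V^*\setminus V$ is a compact subset of $U\setminus Z$.

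By exhaustive search we can thus compute traps $U_n$ with $U_{n+1}^*\subseteq U_n$ and $\operatorname{diam}U_n^*<2^{-n}$. They determine a point $\varphi$. Each $U_n$ meets the closed set $S(\gamma)$ by Lemma 6.1(3), so $\varphi\in S(\gamma)$. Now apply Proposition 3.3.

(2) The absolute minimisers of $E$ correspond to the normalised minimal discs of least area [6, 7]. By a theorem of Tomi [15], a regular real-analytic Jordan curve in $\mathbb R^3$ bounds only finitely many of these. By Lemma 6.1(1) and (2), the condition $E(\varphi)>\min E$ is semi-decidable. The minimisers therefore form a finite co-semi-decidable set, and each of them is computable by Fact 2.1(2). Proposition 3.3 completes the proof. ∎

Countability of $S(\gamma)$ is not automatic for smooth curves, since a smooth regular Jordan curve can bound a one-parameter family of minimal discs [17]. We do not know whether the hypothesis on relative minima in Theorem 6.2(1) can be dropped. Nor do we know whether the curve in Corollary 5.2 can be chosen rectifiable.
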